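\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\p}{\partial}
\newcommand{\bt}{{\bf t}}
\newcommand{\one}{{\bf 1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\epsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{emp}[dfn]{Example}

\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\medskip}

\begin{document}

\title{Frobenius manifolds, generalized BGW \\ tau-functions, and Theta classes}
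\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every generically semisimple homogeneous cohomological field theory $\Omega$ we attach a second one, its Theta theory. It is one coefficient of an explicit translation of~$\Omega$, and we prove that all later coefficients vanish. For the trivial theory these are the Kazarian--Norbury relations, and the Theta theory is Norbury's class. We show that the potential of the Theta theory is a tau-function for the Dubrovin--Zhang hierarchy of~$\Omega$, with an integral curve of the Euler vector field as initial value, and that its free energies have a gap of conifold type along the discriminant. As an application, every generalized BGW tau-function for the Gelfand--Dickey hierarchy, or for the Drinfeld--Sokolov hierarchy of any simple Lie algebra, is the descendant potential of a Theta theory.
\end{abstract}

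\section{Introduction}

For an integer $r\geq2$, consider the Gelfand--Dickey (GD) hierarchy
\beq\label{GD}
\frac{\p L}{\p t_j}=\Bigl[\bigl(L^{j/r}\bigr)_+,L\Bigr],\qquad L=\p^r+v_1\p^{r-2}+\cdots+v_{r-1},\qquad j\in\NN\backslash r\NN,
\eeq
where $\p=\p_{t_1}$. Its topological solution computes the integrals of psi-classes against Witten's $r$-spin class~\cite{W,FSZ}. Yang and Zhou~\cite{YZ} studied another family of solutions, the {\it generalized BGW solutions}, fixed by
\beq\label{initial}
v_\alpha\big|_{t_2=t_3=\cdots=0}=\frac{d_\alpha}{(1-t_1)^{\alpha+1}},\qquad \alpha=1,\dots,r-1,
\eeq
and characterized their tau-functions by $W$-constraints. The definition, due to Dubrovin, Yang and Zagier, makes sense for the Drinfeld--Sokolov (DS) hierarchy of any simple Lie algebra (see~\cite{YZ}, and also~\cite{LWZ}).

For $r=2$ the geometry behind these solutions is known. Write $(a)_k=a(a+1)\cdots(a+k-1)$, and define polynomials $K^{(a)}_m$ of degree $m$ in the kappa classes of $\Mbar_{g,n}$ by
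\beq\label{defKa}
\sum_{m\geq0}K^{(a)}_m=\exp\Bigl(\sum_{j\geq1}\ell_j\kappa_j\Bigr),\qquad
\exp\Bigl(-\sum_{j\geq1}\ell_jz^j\Bigr)=\sum_{k\geq0}(-1)^k(a)_k\,z^k.
\eeq
Kazarian and Norbury~\cite{KN} conjectured, and Chidambaram, Garcia-Failde and Giacchetto~\cite{CGG} proved, that $K^{(3/2)}_m=0$ for $n\geq1$ and $m>2g-2+n$, and that $K^{(3/2)}_{2g-2+n}$ is a multiple of Norbury's Theta class~\cite{N}. This class gives the original BGW tau-function, and the classes of lower degree account for the parameter~$d_1$ (cf.~\cite{AN,KN,XY,YZh}). For $r\geq3$, Bouchard, Chidambaram, Giacchetto and Shadrin~\cite{BCGS} obtained the solution~\eqref{initial} for special values of the $d_\alpha$ from Chiodo classes. The negative $r$-spin class of~\cite{CGG} belongs to a different solution.

The goal of this paper is to show that the vanishing, the Theta class and the BGW solution all exist for every generically semisimple homogeneous cohomological field theory (CohFT). This covers Witten's $r$-spin class, the Fan--Jarvis--Ruan--Witten (FJRW) classes of simple singularities, and the Gromov--Witten theory of every variety with semisimple big quantum cohomology.

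Let $\Omega$ be a homogeneous CohFT on $(V,\eta)$ with unit~$\one$, charge~$\delta$, grading operator~$\mu$ and Euler element~$E$ (see Section~\ref{section2}). Let $\xi$ be the operator of quantum multiplication by~$E$, and put
\beq\label{defT}
\E:=\xi+z\Bigl(z\p_z+\mu+\frac12\Bigr),\qquad
T(z):=\sum_{k\geq1}(-1)^{k-1}u^{-k}\,\E^k(z\one).
\eeq
Here $\E$ acts on polynomials in $z$ with values in~$V$, and $u$ is an indeterminate. Define classes $K_{g,n;m}$ on $\Mbar_{g,n}$ by
\beq\label{defK}
\sum_{m\geq0}u^{-m}K_{g,n;m}(\gamma_1,\dots,\gamma_n)
=\sum_{k\geq0}\frac1{k!}\,\pi_*\Omega_{g,n+k}\bigl(\gamma_1,\dots,\gamma_n,T(\psi_{n+1}),\dots,T(\psi_{n+k})\bigr),
\eeq
where $\pi$ forgets the last $k$ points. Each $K_{g,n;m}$ is a finite sum. Put
\beq\label{defTheta}
\Theta_{g,n}(u):=\sum_{m\geq0}u^{2g-2+n-m}K_{g,n;m},\qquad \Theta_{g,n}:=K_{g,n;2g-2+n}.
\eeq

\begin{thm}\label{thmvanish}
Let $\Omega$ be a generically semisimple homogeneous CohFT with unit. Then
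\beq\label{vanish}
K_{g,n;m}=0\qquad\text{for}\quad n\geq1,\quad m>2g-2+n.
\eeq
For $n=0$ the same holds in all cohomological degrees except the top one. The classes $\Theta_{g,n}$ form a CohFT (without unit).
\end{thm}

We call $\Theta$ the {\it Theta theory} of~$\Omega$. Denote by $F^\Theta$ the generating series of its integrals against psi-classes, and by $x$ the time dual to~$\one$.

\begin{thm}\label{thmtau}
Under the same assumptions, $\exp F^\Theta$ is a tau-function for the Dubrovin--Zhang hierarchy of~$\Omega$. When all times except $x$ vanish, the corresponding solution $w$ satisfies
\beq\label{eulercurve}
\Bigl(1-\frac{1-\delta}2\,x\Bigr)\frac{\p w}{\p x}=E(w),
\eeq
where $E(w)$ is the Euler vector field of the Frobenius manifold of~$\Omega$.
\end{thm}

The topological solution satisfies $\p w/\p x=\one$ instead. Thus the BGW solution is related to the Euler vector field as the topological solution is to the unit vector field.

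The exception in Theorem~\ref{thmvanish} can be computed. With $B_{2g}$ the Bernoulli numbers, put
\[
b_g:=(-1)^g\frac{B_{2g}}{2g(2g-2)},\qquad g\geq2.
\]

\begin{thm}\label{thmgap}
Let $\Omega$ be a homogeneous CohFT with unit over~$\CC$ such that $\xi$ has distinct eigenvalues $u_1,\dots,u_N$. For $g\geq2$, the free energy $F_g(u):=\int_{\Mbar_g}\Theta_{g,0}(u)$ is the expansion of a rational function of~$u$, regular on $\CC\backslash\{-u_1,\dots,-u_N\}$. Near $u=-u_i$,
\beq\label{gap}
F_g(u)=b_g\,\Pi_i(u)^{2-2g}+\text{holomorphic},
\eeq
where $\Pi_i$ is the period of the Frobenius manifold that vanishes at $u=-u_i$, normalized as in~\eqref{defPi}.
\end{thm}

Now let $\mathfrak g$ be a simply-laced simple Lie algebra with Coxeter number~$h$, and let $\W$ be the associated FJRW class. For $\mathfrak{sl}_r$ this is Witten's $r$-spin class. For $\sigma\in V$, denote by $\Theta^\sigma$ the Theta theory of the shift $\W^\sigma$, and by $Z_\sigma$ its descendant potential, defined in~\eqref{defZ}.

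\begin{thm}\label{thmADE}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item $\W_{g,n}\,K^{(1+1/h)}_m=0$ for $n\geq1$ and $m>2g-2+n$, and $\Theta^0_{g,n}=\W_{g,n}\,K^{(1+1/h)}_{2g-2+n}$.
\item $Z_\sigma$ is a generalized BGW tau-function for the DS hierarchy of~$\mathfrak g$, and each such tau-function arises from exactly one~$\sigma$. Restriction to the invariants of a diagram automorphism gives the same statement in types $B$, $C$, $F$, $G$.
\item For $\mathfrak g=\mathfrak{sl}_r$, let $a_1,\dots,a_r$ be the roots of the superpotential $\lambda_\sigma(p)$. The parameters $d_\alpha$ of $Z_\sigma$ are given by
\beq\label{dictionary}
L\big|_{t_2=t_3=\cdots=0}=(t_1-1)^{-r}\prod_{i=1}^r\Bigl((t_1-1)\p+a_i-\frac{r-1}2\Bigr).
\eeq
\item Regard the positive roots $\rho$ of $\mathfrak g$ as periods of the Frobenius manifold. Then for $g\geq2$,
\beq\label{rootsum}
\int_{\Mbar_g}\Theta^\sigma_{g,0}(u)=b_g\sum_{\rho>0}\rho(\sigma+u\one)^{2-2g}.
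\eeq
\end{enumerate}
\end{thm}

The two main inputs are Teleman's classification~\cite{T} and the theorem of~\cite{CGG}, which is the case of trivial $\Omega$ in Theorems~\ref{thmvanish} and~\ref{thmgap}. Obtaining relations from the cancellation of poles in Teleman's formula is an idea of~\cite{PPZ,J}; see also~\cite{GJ}. Equation~\eqref{vacuum} below, which determines our translation, has the form of Teleman's equation for the vacuum of a theory without flat unit~\cite{T,CGG}. Deducing integrability from a shift of times follows~\cite{KN} (cf.~\cite{GJZ}). The resemblance of the rank one case to the conifold gap is a remark of Janda recorded in~\cite{CGG}, and formulae like~\eqref{rootsum} for hypergeometric spectral curves appear in~\cite{IKT}. The operators~\eqref{dictionary} are the Bessel operators of~\cite{BHY}. We note that $\Theta$ is in general different from the product of $\Omega$ with Norbury's class considered in~\cite{N}.

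\paragraph{Organization of the paper.}
Section~\ref{section2} collects the facts on CohFTs that we use. Theorems~\ref{thmvanish} and~\ref{thmgap} are proved in Section~\ref{section3}, Theorem~\ref{thmtau} in Section~\ref{section4}, and Theorem~\ref{thmADE} in Section~\ref{section5}. Section~\ref{section6} contains examples.

\section{Preliminaries}\label{section2}

In this section we fix our conventions, which follow~\cite{PPZ}, and state the results we rely on.

Let $\Lambda\supset\CC$ be an integral domain, and let $V$ be a complex vector space of dimension~$N$ with a nondegenerate symmetric form~$\eta$. A CohFT over $\Lambda$ is a collection of $S_n$-equivariant maps
\[
\Omega_{g,n}:V^{\otimes n}\to H^{\rm even}(\Mbar_{g,n};\Lambda),\qquad 2g-2+n>0,
\]
compatible with the gluing maps. A vector $\one\in V$ is a unit if $\Omega_{g,n+1}(\,\cdot\,,\one)=\pi^*\Omega_{g,n}$ and $\Omega_{0,3}(\,\cdot\,,\cdot\,,\one)=\eta$. The quantum product is defined by $\eta(\gamma_1\bullet\gamma_2,\gamma_3)=\Omega_{0,3}(\gamma_1,\gamma_2,\gamma_3)$.

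A CohFT with unit is {\it homogeneous} if there are $\delta\in\CC$, $E\in V\otimes\Lambda$ and a diagonalizable $\eta$-antisymmetric $\mu\in{\rm End}\,V$ with $\mu\one=-\frac\delta2\one$, such that
\begin{align}
&\deg\Omega_{g,n}(\gamma_1,\dots,\gamma_n)+\pi_*\Omega_{g,n+1}(\gamma_1,\dots,\gamma_n,E)\nonumber\\
&\qquad=\sum_{i=1}^n\Omega_{g,n}(\gamma_1,\dots,\mu\gamma_i,\dots,\gamma_n)+\frac\delta2(2g-2+n)\,\Omega_{g,n}(\gamma_1,\dots,\gamma_n).\label{homog}
\end{align}
Here $\deg$ multiplies $H^{2k}$ by~$k$. Since $\pi_*\pi^*=0$, the identity remains true with $E$ replaced by $E+u\one$. In the Gromov--Witten theory of~$X$, one has $\delta=\dim X$ and $E=c_1(X)$, and $\Lambda$ is the Novikov ring.

The shift $\Omega^\sigma_{g,n}=\sum_k\frac1{k!}\pi_*\Omega_{g,n+k}(\,\cdot\,,\sigma,\dots,\sigma)$ by a formal vector $\sigma\in V$ is a homogeneous CohFT over $\Lambda[[\sigma]]$. Its Euler element is the Euler vector field
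\[
E(\sigma)=E+\Bigl(1-\frac\delta2-\mu\Bigr)\sigma.
\]
We call $\Omega$ {\it generically semisimple} if the quantum product of $\Omega^\sigma$ is semisimple over the algebraic closure of the fraction field of $\Lambda[[\sigma]]$. The eigenvalues of $E(\sigma)\bullet$ are then distinct, because they are the canonical coordinates~\cite{Du}.

Choose a basis $\phi_1=\one,\dots,\phi_N$ of eigenvectors of~$\mu$, and put $\bt(z)=\sum t^{\alpha,k}\phi_\alpha z^k$ and $x=t^{1,0}$. The potential of a CohFT is
\beq
F^\Omega(\bt;\e)=\sum_{n\geq1,\ 2g-2+n>0}\frac{\e^{2g-2}}{n!}\int_{\Mbar_{g,n}}\Omega_{g,n}\bigl(\bt(\psi_1),\dots,\bt(\psi_n)\bigr).
\eeq
We write $\p_\gamma$ for the derivative in the direction $\gamma\in V[z]$. For a series $F$, define the normal coordinates $w\in V$ by $\eta(w,\phi_\alpha)=\e^2\p_x\p_{\phi_\alpha}F$. The Dubrovin--Zhang hierarchy of~$\Omega$, together with its tau-structure, is the system of relations
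\beq\label{DZ}
\e^2\frac{\p^2F}{\p t^{\alpha,k}\p t^{\beta,l}}=P_{\alpha,k;\beta,l}\bigl(w,\e w_x,\e^2w_{xx},\dots\bigr)
\eeq
satisfied by $F=F^\Omega$, where the $P$'s are power series with constant coefficients~\cite{DZ,BPS}. A tau-function is the exponential of any solution $F$ of~\eqref{DZ}.

For $T\in zV[[z]]$, the translation $T\Omega$ is defined by the right-hand side of~\eqref{defK}. We allow the coefficients of $T$ to lie in $\Lambda[[u^{-1}]]$, and require the coefficient of $z$ to be divisible by~$u^{-1}$. The sum then converges. For $R(z)\in{\rm Id}+z\,{\rm End}\,V[[z]]$ with $R(z)R^*(-z)={\rm Id}$, the CohFT $R\Omega$ is a finite sum over stable graphs. It has $\Omega$ at the vertices, $R^{-1}(\psi)$ on the legs, and $\bigl(\eta^{-1}-R^{-1}(\psi')\otimes R^{-1}(\psi'')\,\eta^{-1}\bigr)/(\psi'+\psi'')$ on the edges. The collection $T\Omega$ is again a CohFT, and
\beq\label{rules}
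T(T'\Omega)=(T+T')\Omega,\qquad T(R\Omega)=R\bigl((R^{-1}T)\Omega\bigr),\qquad F^{T\Omega}(\bt)=F^\Omega(\bt+T)-F^\Omega(T).
\eeq
These facts are standard for $T\in z^2V[[z]]$ (see~\cite[Section~2]{PPZ}). Apart from convergence, the proofs use only that a product of $k$ psi-classes vanishes on $\Mbar_{0,k+1}$ and $\Mbar_{0,k+2}$. Hence they apply to $T\in zV[[z]]$.

\begin{thm}[Teleman~\cite{T}; see also~\cite{PPZ}]\label{teleman}
Let $\Omega$ be a homogeneous CohFT with unit and semisimple quantum product over an algebraically closed field of characteristic zero, and let $\omega$ be its degree zero part. Then
\[
\Omega=R(T_0\omega),\qquad T_0=z\bigl(\one-R^{-1}(z)\one\bigr),
\]
where $R=\sum_{k\geq0} R_kz^k$ is determined by $R_0={\rm Id}$ and
\beq\label{Rrec}
[R_{k+1},\xi]=(k+\mu)R_k.
\eeq
\end{thm}
The statement over a general field follows from the one over~$\CC$, since the structure constants generate a countable subfield.

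For a scalar series $y=y_1z+y_2z^2+\cdots$ with $y_1$ invertible, put
\beq
\K_{g,n}(y):=y_1^{-(2g-2+n)}\exp\Bigl(-\sum_{j\geq1}\kappa_j\,[z^j]\log\frac{y}{y_1z}\Bigr).
\eeq

\begin{lem}\label{lemkappa}
For a scalar series $H$ divisible by~$z$, we have, as power series in~$\theta$,
\beq\label{kappashift}
\K_{g,n}(y-\theta H)=\sum_{k\geq0}\frac{\theta^k}{k!}\,\pi_*\Bigl(\K_{g,n+k}(y)\prod_{j=1}^kH(\psi_{n+j})\Bigr).
\eeq
\end{lem}
\begin{prf}
From $\kappa_j=\pi^*\kappa_j+\psi_{n+1}^j$ we get $\K_{g,n+1}(y)=\pi^*\K_{g,n}(y)\,\psi_{n+1}/y(\psi_{n+1})$. Since $\pi_*\psi_{n+1}^{j+1}=\kappa_j$ and $\kappa_0=2g-2+n$, it follows that
\[
\pi_*\bigl(\K_{g,n+1}(y)H(\psi_{n+1})\bigr)=\K_{g,n}(y)\sum_{j\geq0}\kappa_j\,[z^j]\frac Hy=\frac{d}{d\theta}\K_{g,n}(y-\theta H)\Big|_{\theta=0}.
\]
Now iterate, using $\psi_{n+2}\,\pi^*\psi_{n+1}=\psi_{n+2}\psi_{n+1}$.
\end{prf}

\begin{thm}[Chidambaram--Garcia-Failde--Giacchetto~\cite{CGG}]\label{thmCGG}
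On $\Mbar_{g,n}$ one has $K^{(3/2)}_m=0$ for $m>2g-2+n$, unless $n=0$ and $m=3g-3$. In that case $\int_{\Mbar_g}K^{(3/2)}_{3g-3}=8^{1-g}\,b_g$.
\end{thm}
The polynomials of~\cite{CGG,KN} are $2^mK_m^{(3/2)}$, since $(2k+1)!!=2^k(3/2)_k$.

\section{The Theta classes}\label{section3}

In this section we prove Theorems~\ref{thmvanish} and~\ref{thmgap}. We first extend Theorem~\ref{thmCGG} to a larger family of kappa classes. Put
\[
D_s:=s+z^2\p_z+\frac z2,\qquad\text{so that}\qquad D_sz^j=sz^j+\Bigl(j+\frac12\Bigr)z^{j+1}.
\]
This operator is invertible on power series in $z$ once $s$ is invertible.

\begin{lem}\label{lemrankone}
Let $\Bbbk$ be a field of characteristic zero and $f=\sum_{j\geq0}f_jz^j\in\Bbbk[[z]]$ with $f_0=1$. Put
\[
y:=D_s^{-1}(zf),\qquad A(s):=\sum_{j\geq0}\frac{f_j\,(-s)^j}{(3/2)_j}.
\]
Then $\K_{g,n}(y)$ is a Laurent polynomial in~$s$, and it is a polynomial if $n\geq1$. For $n=0$ its polar part is that of $b_g\,(8sA(s)^2)^{1-g}\,[{\rm pt}]$, where $[{\rm pt}]$ is the top degree class with integral one.
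\end{lem}
\begin{prf}
The coefficients of $y$ lie in $\Bbbk[s,s^{-1}]$ and $y_1=1/s$. This gives the first claim.

For $f=1$ the series $y$ equals $y^0:=\sum_{k\geq0}(-1)^k(3/2)_k\,s^{-k-1}z^{k+1}$, and
\beq\label{KNs}
\K_{g,n}(y^0)=\sum_{m\geq0}s^{2g-2+n-m}K^{(3/2)}_m.
\eeq
In this case the lemma is Theorem~\ref{thmCGG}.

For general $f$, induction on $j$ gives
\[
z^{j+1}=\frac{(-s)^j}{(3/2)_j}\,z+D_sH_j,
\]
where $H_j$ is a homogeneous polynomial of degree $j$ in $(s,z)$ divisible by~$z$. Therefore
\beq\label{split}
y=A(s)\,y^0+H,\qquad H:=\sum_{j\geq1}f_jH_j\in z\,\Bbbk[[s,z]].
\eeq
Apply Lemma~\ref{lemkappa} over $\Bbbk((s))$ to $\K_{g,n}(Ay^0+\theta H)$. The coefficient of $\theta^k$ is
\beq\label{coeffk}
\frac{(-1)^k}{k!}\,A^{-(2g-2+n+k)}\;\pi_*\Bigl(\K_{g,n+k}(y^0)\prod_{j=1}^kH(\psi_{n+j})\Bigr).
\eeq
Since $A(0)=1$, Theorem~\ref{thmCGG} shows that~\eqref{coeffk} has no pole at $s=0$ whenever $n+k\geq1$.

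On the other hand, $\K_{g,n}(Ay^0+\theta H)$ is a polynomial in $\theta$ over $\Bbbk((s))$, divided by a power of $A+\theta s\,[z]H$. Its Taylor series in $\theta$ therefore converges $s$-adically at $\theta=1$, with sum $\K_{g,n}(y)$. So $\K_{g,n}(y)$ has the same polar part as the term with $k=0$. This term is regular for $n\geq1$. For $n=0$ it is $A^{2-2g}\K_{g,0}(y^0)$, and the last claim follows from~\eqref{KNs} and Theorem~\ref{thmCGG}.
\end{prf}

We return to a homogeneous CohFT~$\Omega$. By~\eqref{defT} we have $T=z\one-uy$, where $y$ is the solution of
\beq\label{vacuum}
(u+\E)\,y=z\one.
\eeq
Moreover $\Theta_{g,n}(u)=u^{2g-2+n}(T\Omega)_{g,n}$. The number $2g-2+n$ is additive under gluing, so $\Theta(u)$ is a CohFT over $\Lambda((u^{-1}))$.

Suppose now that $\Lambda$ is an algebraically closed field and that $\xi$ has distinct eigenvalues $u_1,\dots,u_N$. The quantum product is then semisimple. Let $e_1,\dots,e_N$ be the idempotents, with $\xi e_i=u_ie_i$ and $\eta(e_i,e_i)=1/\Delta_i$. Write
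\[
R^{-1}(z)\one=\sum_{i=1}^Nf^i(z)\,e_i,\qquad y^i:=D_{u+u_i}^{-1}\bigl(zf^i\bigr).
\]
Note that $f^i(0)=1$ and that $f^i$ does not depend on~$u$.

\begin{prp}\label{prpformula}
We have $\Theta(u)=R\,\Xi(u)$, where $\Xi(u)$ is the direct sum of the rank one theories
\[
\Xi_{g,n}(u)(e_i,\dots,e_i)=\Delta_i^{g-1}\,\K_{g,n}(y^i),\qquad i=1,\dots,N.
\]
\end{prp}
\begin{prf}
The recursion~\eqref{Rrec} says that $\xi R+z^2R'+z\mu R=R\xi$, that is,
\[
\E\circ R=R\circ\Bigl(\xi+z^2\p_z+\frac z2\Bigr).
\]
Hence~\eqref{vacuum} gives $R^{-1}y=\sum_iy^ie_i$. By Theorem~\ref{teleman} and~\eqref{rules},
\[
T\Omega=R\bigl((R^{-1}T+T_0)\,\omega\bigr),\qquad R^{-1}T+T_0=\sum_{i=1}^N(z-uy^i)\,e_i.
\]
The theory $\omega$ is the direct sum of the theories $\omega_{g,n}(e_i,\dots,e_i)=\Delta_i^{g-1}$. By Lemma~\ref{lemkappa} with $y=z$, the translation of the $i$-th summand is
\[
\Delta_i^{g-1}\K_{g,n}(uy^i)=u^{-(2g-2+n)}\Delta_i^{g-1}\K_{g,n}(y^i).
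\]
In each graph, the product of these powers of $u$ over the vertices cancels the factor $u^{2g-2+n}$ in $\Theta_{g,n}(u)$.
\end{prf}

\begin{prfn}{Theorem~\ref{thmvanish}}
The classes $K_{g,n;m}$ of $\Omega$ are obtained from those of $\Omega^\sigma$ by setting $\sigma=0$. It therefore suffices to prove the vanishing for $\Omega^\sigma$, over the algebraic closure of the fraction field of $\Lambda[[\sigma]]$. There Proposition~\ref{prpformula} applies.

The leg and edge factors in $R\,\Xi(u)$ do not depend on~$u$. By Lemma~\ref{lemrankone} with $s=u+u_i$, the class at a vertex of positive valence is a polynomial in~$u$. A vertex of valence zero occurs only when $n=0$ and the graph has no edges, and its class is polynomial in all degrees below the top one. This proves the vanishing.

The gluing axioms for $\Theta(u)$ express the boundary restrictions of $\Theta_{g,n}(u)$ through classes with at least one marked point. These are polynomials in~$u$. Taking the coefficient of $u^0$ gives the gluing axioms for~$\Theta$.
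\end{prfn}

We next recall the vanishing periods. Let $\Lambda=\CC$. Along the line through the base point in the direction~$\one$, the gradient $I$ of a period (a flat function of the intersection form) satisfies~\cite{Du}
\beq\label{second}
(\xi+u)\frac{dI}{du}+\Bigl(\mu+\frac12\Bigr)I=0.
\eeq
Its square length for the intersection form is $\eta(I,(\xi+u)I)$, which does not depend on~$u$.

Put $s=u+u_i$. The system~\eqref{second} has a simple pole at $s=0$, with a residue of rank one. Since $\mu$ is antisymmetric, the nonzero eigenvalue of the residue is $-\frac12$. So there is a solution $I\in s^{-1/2}V[[s]]$, unique up to a factor, and it converges. Define $\Pi_i\in s^{1/2}\CC[[s]]$, up to sign, by
\beq\label{defPi}
\frac{d\Pi_i}{du}=\eta(I,\one),\qquad \eta\bigl(I,(\xi+u)I\bigr)=2.
\eeq

\begin{prfn}{Theorem~\ref{thmgap}}
By Proposition~\ref{prpformula} and Lemma~\ref{lemrankone}, $F_g(u)$ is rational and its finite poles lie among the $-u_i$. Its polar part at $s=u+u_i=0$ is that of
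\[
b_g\bigl(8sA_i(s)^2/\Delta_i\bigr)^{1-g},
\]
where $A_i$ is the series attached to~$f^i$. It remains to show that $\Pi_i^2=8sA_i^2/\Delta_i$.

By~\eqref{Rrec} we have $(u_i-\xi)R_{k+1}e_i=(k+\mu)R_ke_i$. Substitution then shows that
\[
I=C\sum_{k\geq0}\frac{s^{k-1/2}}{(1/2)_k}\,R_ke_i
\]
solves~\eqref{second}. The constant term of $\eta(I,(\xi+u)I)$ is $C^2/\Delta_i$, so $C^2=2\Delta_i$. From $R^{-1}(z)=R^*(-z)$ we get $f^i_k=(-1)^k\Delta_i\,\eta(R_ke_i,\one)$. Hence
\[
\Pi_i=2C\sum_{k\geq0}\frac{s^{k+1/2}}{(3/2)_k}\,\eta(R_ke_i,\one)=\frac{2C}{\Delta_i}\,s^{1/2}A_i(s),
\]
and the theorem follows.
\end{prfn}

\section{The tau-function of a Theta theory}\label{section4}

In this section $\Omega$ is as in Theorem~\ref{thmvanish}. By~\eqref{rules},
\beq\label{shift}
F^{\Theta(u)}(\bt;\e)=F^\Omega(u\bt+T;u\e)-F^\Omega(T;u\e).
\eeq
The left-hand side involves only classes with $n\geq1$. By Theorem~\ref{thmvanish} its coefficients are polynomials in~$u$, and its value at $u=0$ is $F^\Theta$. This is what allows us to pass from $F^\Omega$ to $F^\Theta$.

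\begin{prp}\label{prptransfer}
Consider a relation with constant coefficients among the quantities $\e^k\p_{\gamma_1}\cdots\p_{\gamma_k}F$, $k\geq2$, which is either polynomial or of the form~\eqref{DZ}. If it holds for $F^\Omega$, then it holds for $F^\Theta$.
\end{prp}
\begin{prf}
For the potential of any CohFT these quantities vanish at $\bt=0$, $\e=0$, so the relation makes sense. By~\eqref{shift}, the quantities for $F^{\Theta(u)}$ are obtained from those for $F^\Omega$ by the substitution $(\bt,\e)\mapsto(u\bt+T,u\e)$. Hence the relation holds for $F^{\Theta(u)}$ over $\Lambda((u^{-1}))$. It is then an identity over $\Lambda[u]$, and we may put $u=0$.
\end{prf}

Put $l:=z^{-1}\E=z\p_z+\mu+\frac12+z^{-1}\xi$, and denote by $[\;\cdot\;]_+$ the part with nonnegative powers of~$z$.

\begin{prp}\label{prpstring}
There is a constant $c_0\in\Lambda$ such that
\beq\label{string}
\frac{\p F^\Theta}{\p x}=\p_{[l\bt]_+}F^\Theta+\frac{\eta\bigl(\xi\bt(0),\bt(0)\bigr)}{2\e^2}+c_0.
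\eeq
\end{prp}
\begin{prf}
We first recall the homogeneity equation for~$F^\Omega$. Integrate~\eqref{homog} against $\psi_1^{k_1}\cdots\psi_n^{k_n}$, and use the standard notation for correlators. The operator $\deg$ becomes the factor $3g-3+n-\sum_ik_i$. Comparing $\psi_i$ with $\pi^*\psi_i$, the second term of~\eqref{homog} becomes
\[
\Bigl\langle\tau_0(E)\prod_j\tau_{k_j}(\gamma_j)\Bigr\rangle_g-\sum_i\Bigl\langle\tau_{k_i-1}(\xi\gamma_i)\prod_{j\neq i}\tau_{k_j}(\gamma_j)\Bigr\rangle_g.
\]
By the dilaton equation, a factor $2g-2+n$ is an insertion of $\tau_1(\one)$. We also have
\[
3g-3+n-\frac\delta2(2g-2+n)=\frac{3-\delta}2(2g-2+n)-\frac n2,\qquad l(z\one)=\frac{3-\delta}2\,z\one+E.
\]
Altogether we obtain
\beq\label{hori}
\p_{[l(\bt-z\one)]_+}F^\Omega+\frac{\eta\bigl(\xi\bt(0),\bt(0)\bigr)}{2\e^2}+c_0=0,
\eeq
where the last two terms come from the unstable cases $(g,n)=(0,2)$ and $(1,0)$.

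The same equation holds with $E$ replaced by $E+u\one$. Then $l$ becomes $l_u=z^{-1}(u+\E)$, and the constant becomes a polynomial $c_0(u)$. In this equation substitute $(\bt,\e)\mapsto(u\bt+T,u\e)$, which sends $\bt-z\one$ to $u(\bt-y)$. By~\eqref{shift},
\[
\p_{[l_u(\bt-y)]_+}F^{\Theta(u)}+\frac{\eta\bigl((\xi+u)\bt(0),\bt(0)\bigr)}{2\e^2}+c_0(u)=0.
\]
Now $l_uy=\one$ by~\eqref{vacuum}. So every term is polynomial in~$u$, and $u=0$ gives~\eqref{string}.
\end{prf}

\begin{prfn}{Theorem~\ref{thmtau}}
By Proposition~\ref{prptransfer}, $F^\Theta$ satisfies~\eqref{DZ}. Apply $\e^2\p_x\p_{\phi_\alpha}$ to~\eqref{string} and put $\bt=x\one$. Since $(\mu+\frac12)\one=\frac{1-\delta}2\one$, we get
\[
\eta(w_x,\phi_\alpha)=\frac{1-\delta}2\,\eta(xw_x+w,\phi_\alpha)+\eta\Bigl(w,\bigl(\mu+\tfrac12\bigr)\phi_\alpha\Bigr)+\eta(E,\phi_\alpha).
\]
As $\mu$ is antisymmetric, this is~\eqref{eulercurve}.
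\end{prfn}

\section{The generalized BGW tau-function for the DS hierarchy}\label{section5}

In this section we prove Theorem~\ref{thmADE}. Let $m_1=1,\dots,m_N$ be the exponents of~$\mathfrak g$. The times $t_j$ of the DS hierarchy are labelled by $j=m_\alpha+hk$, $k\geq0$, counted with multiplicity. Its tau-structure expresses $\p_{t_i}\p_{t_j}\log\tau$ as differential polynomials in the normal coordinates $\p_{t_1}\p_{t_{m_\alpha}}\log\tau$. These are related to the variables $v_\alpha$ of a DS gauge by a triangular weighted homogeneous substitution~\cite{BDY}.

A generalized BGW solution has initial value $v_\alpha=d_\alpha(1-t_1)^{-m_\alpha-1}$. Equivalently, its normal coordinates have initial values of the same form, and the two sets of constants are in polynomial bijection. As in~\cite{YZ}, its tau-function is fixed up to a constant factor by
\beq\label{normalize}
\sum_jj\,(t_j-\delta_{j,1})\frac{\p\log\tau}{\p t_j}={\rm const}.
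\eeq
We insert the parameter $\e$ into the hierarchy by $t_j\mapsto t_j/\e$. Theorem~\ref{thmADE} refers to $\e=1$.

We use the following known properties of the FJRW class~$\W$ \cite{FSZ,FJR,FGM,Wu,LRZ}; see also~\cite{BDY}.
\begin{enumerate}[(a)]
\item $\W$ is a homogeneous CohFT with unit, with $E=0$, $\delta=1-2/h$ and $\mu\phi_\alpha=(m_\alpha/h-\frac12)\phi_\alpha$. Its Frobenius manifold is the orbit space of the Weyl group~\cite{Du}, which is generically semisimple.
\item After a rescaling $t^{\alpha,k}=c_{\alpha,k}\,t_{m_\alpha+hk}$, the series $\exp F^\W$ is a tau-function for the DS hierarchy. For $\mathfrak{sl}_r$ one has $c_{\alpha,k+1}=c\,(\alpha+rk+r)\,c_{\alpha,k}$ with a constant~$c$.
\item For each simple Lie algebra of type $B$, $C$, $F$ or $G$ there are a simply-laced $\mathfrak g$ and a group $\Gamma$ of diagram automorphisms acting on~$\W$, such that the restriction of $\exp F^\W$ to $\Gamma$-invariant times is a tau-function for its DS hierarchy.
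\end{enumerate}
By the scaling symmetry of the hierarchy we may assume that $x=h\,t_1$.

Put $q_\alpha=(m_\alpha-1)/h$. Give $\sigma^\alpha$ the weight $1-q_\alpha>0$, and give $u$, $z$ and $H^2$ the weight one. Then $\W^\sigma$ is polynomial in~$\sigma$, and the $\phi_\alpha$-component of $T$ has weight $1-q_\alpha$. Hence $\Theta^\sigma_{g,n}(u)(\phi_{\alpha_1},\dots,\phi_{\alpha_n})$ has total weight $(g-1)\delta+\sum_iq_{\alpha_i}+2g-2+n$, and
\beq\label{weight}
\int_{\Mbar_{g,n}}\Theta^\sigma_{g,n}(u)(\phi_{\alpha_1},\dots,\phi_{\alpha_n})\prod_{i=1}^n\psi_i^{k_i}\quad\text{has weight}\quad\frac{2-2g}h+\sum_{i=1}^n(q_{\alpha_i}+k_i).
\eeq

Let $G_\sigma$ be the Hessian of the genus zero part of $F^\W$ at the point $\bt=\sigma$, viewed as a bilinear form on $V[z]$. Define $S_\sigma(z)$ and $\bar\bt$ by
\[
\eta(S_\sigma\gamma,\gamma')=\eta(\gamma,\gamma')+\sum_{k\geq0}z^{-k-1}G_\sigma(z^k\gamma,\gamma'),\qquad \bar\bt:=[S_\sigma\bt]_+.
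\]
The descendant--ancestor formula~\cite{KM,Gi} states that, up to an affine function of~$\bt$,
\beq\label{descanc}
F^\W(\sigma+\bt)=\frac{G_\sigma(\bt,\bt)}{2\e^2}+F^{\W^\sigma}(\bar\bt).
\eeq
Let $l_\sigma$ be the operator $l$ of $\W^\sigma$. The operator $l_0$ is diagonal, with eigenvalues $j/h$. The genus zero topological recursion relation and homogeneity give the standard identities
\beq\label{genuszero}
\frac{\p G_\sigma(\bt,\bt')}{\p\sigma^\alpha}=\eta\bigl(\phi_\alpha\bullet_\sigma\bar\bt(0),\bar\bt'(0)\bigr),\qquad
2G_\sigma(l_0\bt,\bt)=\eta\bigl(\xi_\sigma\bar\bt(0),\bar\bt(0)\bigr),\qquad
S_\sigma l_0=l_\sigma S_\sigma.
\eeq
We define the descendant potential of $\Theta^\sigma$ by
\beq\label{defZ}
\log Z_\sigma(\bt):=\frac{G_\sigma(l_0^{-1}\bt,\one)}{\e^2}+\frac{G_\sigma(\bt,\bt)}{2\e^2}+F^{\Theta^\sigma}(\bar\bt).
\eeq
The first two terms are the unstable contributions. For $\sigma=0$ they vanish, and $\log Z_0=F^{\Theta^0}$. By~\eqref{weight}, only finitely many genera contribute to each coefficient of $\log Z_\sigma$, so we may put $\e=1$.

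\medskip

\begin{prfn}{Theorem~\ref{thmADE}}
(i) At $\sigma=0$ we have $\xi=0$. Since $(3-\delta)/2=1+1/h$, it follows that $\E^k(z\one)=(1+1/h)_k\,z^{k+1}\one$. So $T$ is a multiple of the unit. By the unit axiom and Lemma~\ref{lemkappa}, $K_{g,n;m}=\W_{g,n}K_m^{(1+1/h)}$. Now apply Theorem~\ref{thmvanish}.

\smallskip

(ii) By~(b), the tau-structure of the DS hierarchy is a system of polynomial relations satisfied by $F^\W$. By~\eqref{descanc}, these become relations for $F^{\W^\sigma}$ of the kind considered in Proposition~\ref{prptransfer}. They therefore hold for $F^{\Theta^\sigma}$, which means that $Z_\sigma$ is a tau-function for the DS hierarchy.

The operator $l_\sigma$ preserves $z^{-1}V[[z^{-1}]]$, so~\eqref{genuszero} gives $[S_\sigma l_0\bt]_+=[l_\sigma\bar\bt]_+$. Also $[S_\sigma\one]_+=\one$. Hence~\eqref{string} yields
\[
\bigl(\p_x-\p_{l_0\bt}\bigr)F^{\Theta^\sigma}(\bar\bt)=\frac{\eta\bigl(\xi_\sigma\bar\bt(0),\bar\bt(0)\bigr)}{2\e^2}+c_0.
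\]
Applied to the unstable terms of~\eqref{defZ}, the same operator gives $\e^{-2}\bigl(hG_\sigma(\one,\one)-G_\sigma(l_0\bt,\bt)\bigr)$. The quadratic terms cancel by~\eqref{genuszero}, so $(\p_x-\p_{l_0\bt})\log Z_\sigma$ is constant. Since $\p_x=h^{-1}\p_{t_1}$ and $\p_{l_0\bt}=h^{-1}\sum_jj\,t_j\p_{t_j}$, this is~\eqref{normalize}.

Differentiating~\eqref{normalize}, we see that the initial value of the $\alpha$-th normal coordinate is a constant times $(1-t_1)^{-m_\alpha-1}$. So $Z_\sigma$ is a generalized BGW tau-function. Up to a fixed nonzero factor, the constant is
\[
\eta(\sigma,\phi_\alpha)+\sum_{g\geq1}\e^{2g}\int_{\Mbar_{g,2}}\Theta^\sigma_{g,2}(\one,\phi_\alpha).
\]
The first term has weight $(m_\alpha+1)/h$. By~\eqref{weight} the other terms are polynomials in $\sigma$ of smaller weight. Thus the map from $\sigma$ to the constants is triangular, and hence bijective.

Finally, let $\sigma$ be $\Gamma$-invariant. Then $T$ is $\Gamma$-invariant, and $S_\sigma$ and $l_\sigma$ commute with~$\Gamma$. So~\eqref{shift}, \eqref{string} and~\eqref{descanc} restrict to the invariant times. The argument above then applies with~(c) in place of~(b).

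\smallskip

(iii) We keep the parameter~$\e$, so that $L=(\e\p)^r+\cdots$. The superpotential $\lambda_\sigma(p)$ is the symbol of $L$ at $\bt=0$, $\e=0$, with $p$ standing for $\e\p$. By continuity we may assume that its roots $a_i$ are simple. Put $X=t_1-1$. By~(ii), for $t_2=t_3=\cdots=0$ we have $L=X^{-r}J(\e X\p_X)$, where $J$ is monic of degree $r$ with coefficients in $\CC[\e]$.

Put $\nabla=\sum_jj^{-1}\zeta^{-j}\p_{t_j}$. By Sato's formula~\cite{Dickey}, the function
\[
\Psi=e^{X\zeta/\e}\,\frac{e^{-\e\nabla}Z_\sigma}{Z_\sigma}\bigg|_{t_2=t_3=\cdots=0}
\]
satisfies $L\Psi=\zeta^r\Psi$. By~\eqref{normalize} we have $X\p_X\Psi=\zeta\p_\zeta\Psi$. Hence the series $\chi=\sum_{k\geq0}\e^k\chi_k:=\e\zeta\p_\zeta\log\Psi|_{X=-1}$ satisfies
\beq\label{riccati}
J(\chi+\e\zeta\p_\zeta)\cdot1=(-\zeta)^r.
\eeq
Define $p=\zeta+O(\zeta^{-1})$ by $\lambda_\sigma(p)=\lambda:=\zeta^r$. Call a series in $\zeta^{-1}$ {\it regular} if it is the expansion of a rational function of $p$ without poles at $a_1,\dots,a_r$. The operator $\p_\lambda$ preserves regular series. The operator $\zeta\p_\zeta=r\lambda\p_\lambda$ sends them to regular series vanishing at every~$a_i$.

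The dispersionless limit~\cite{TT} gives the following formulae for the genus zero part $F_0$ of $\log Z_\sigma$ at $\bt=0$:
\[
\p_{t_1}\nabla F_0=\zeta-p,\qquad \nabla^2F_0=\log\frac{dp}{d\zeta}=\log\frac{r\zeta^{r-1}}{\lambda_\sigma'(p)}.
\]
Therefore $\chi_0=-p$ and $\chi_1=\frac{r-1}2-\frac12\zeta\p_\zeta\log\lambda'_\sigma(p)$.

For $k\geq2$, the series $\chi_k$ is obtained by applying $\zeta\p_\zeta$ to stable terms, and these are polynomials in the components of~$\nabla\bar\bt$. We claim that these components are regular. By the first identity in~\eqref{genuszero} with $\bt'=\one$,
\[
\eta\bigl(\nabla\bar\bt(0),\phi_\alpha\bigr)=\frac1r\,\frac{\p(\zeta-p)}{\p\sigma^\alpha}=\frac1{r\lambda'_\sigma(p)}\,\frac{\p\lambda_\sigma}{\p\sigma^\alpha}(p),
\]
which is regular. By~(b) we have $\nabla t^{\alpha,k+1}=-cr\,\p_\lambda\nabla t^{\alpha,k}$. The same recursion then holds for the coefficients of~$\bar\bt$, and the claim follows.

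Thus every $\chi_k$ is regular, and $\chi|_{p=a_i}=-a_i+\e\frac{r-1}2$. Evaluating~\eqref{riccati} at $p=a_i$ shows that these $r$ values are the roots of~$J$. For $\e=1$ this is~\eqref{dictionary}.

\smallskip

(iv) The roots $\rho$ are flat functions of the intersection form, normalized to have square length~$2$, and $\det\xi_\sigma$ is a constant multiple of $\prod_{\rho>0}\rho^2$ \cite{Du}. By continuity we may assume that $\xi_\sigma$ has distinct eigenvalues~$u_i$.

At $u=-u_i$ the line $\sigma+u\one$ crosses the discriminant transversally at a smooth point. On a local branch exactly one positive root $\rho$ vanishes there, and $\rho^2$ is a local equation of the discriminant. So $\rho\in s^{1/2}\CC[[s]]$, and its gradient is a solution of~\eqref{second} in $s^{-1/2}V[[s]]$. Hence $\rho=\pm\Pi_i$. By Theorem~\ref{thmgap}, the two sides of~\eqref{rootsum} differ by a polynomial in~$u$.

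The right-hand side of~\eqref{rootsum} is a polynomial in $(\sigma,u)$ divided by $\det(\xi_\sigma+u)^{g-1}$. So both sides are Laurent series in $u^{-1}$ with coefficients in $\CC[\sigma]$. Both have the negative weight $(2-2g)/h$, and therefore contain only negative powers of~$u$. Their difference is zero.
\end{prfn}

\section{Examples}\label{section6}

In this section we illustrate the theorems in three cases.

\begin{emp}
For $r=2$ the theory $\W$ is trivial, and $\Theta^0_{g,n}$ is $2^{-(2g-2+n)}$ times Norbury's class. We have $\lambda_\sigma=p^2+8\sigma$ and $\rho^2=8\sigma$. Formula~\eqref{dictionary} gives $d_1=\frac14+8\sigma$, so $\sigma=0$ is the original BGW solution.
\end{emp}

\begin{emp}
For $r=3$ and $\sigma=0$ we have $\Theta^0_{g,n}=\W_{g,n}K^{(4/3)}_{2g-2+n}$. Formula~\eqref{dictionary} gives
\[
L\big|_{t_2=t_4=\cdots=0}=\p^3+\frac1{(1-t_1)^2}\,\p+\frac1{(1-t_1)^3},
\]
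that is, $d_1=d_2=1$. Directly, $\Theta^0_{1,1}(\one)=2\cdot\frac43\kappa_1$ has integral $\frac19$. Hence $\p_{t_1}\log Z_0|_{\bt=0}=\frac13$, in agreement with the value $d_1/3$ found in~\cite{YZ}. The class $\W_{3,1}(\phi_2)$ is a divisor class on the seven-dimensional space $\Mbar_{3,1}$, and one of the relations in Theorem~\ref{thmADE}\,{\rm (i)} reads
\[
\int_{\Mbar_{3,1}}\W_{3,1}(\phi_2)\,K^{(4/3)}_6=0.
\]
\end{emp}

\begin{emp}
Let $\Omega$ be the Gromov--Witten theory of $\mathbb P^1$ with Novikov parameter~$q$. Here $\delta=1$, and $\xi$ has eigenvalues $\pm2\sqrt q$. By Theorem~\ref{thmtau}, its Theta theory gives a solution to the Dubrovin--Zhang hierarchy of $\mathbb P^1$ whose initial value satisfies $w_x=E(w)$.

Solving~\eqref{second} and~\eqref{defPi} gives $\eta(I,\one)^2=-4/(u^2-4q)$. So the vanishing period is $\pm\sqrt{-1}\,\log Q$, where
\[
\frac q{u^2}=\frac Q{(1+Q)^2}.
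\]
By homogeneity $F_g(u)$ is a power series in $q/u^2$, so its polynomial part is a constant. The function ${\rm Li}_{3-2g}(Q)$ is rational in $q/u^2$. Its only pole is at $Q=1$, where it equals $(2g-3)!\,(\log Q)^{2-2g}$ up to a holomorphic term. Theorem~\ref{thmgap} therefore gives, with constants~$C_g$,
\[
F_g(u)=C_g-\frac{B_{2g}}{2g\,(2g-2)!}\,{\rm Li}_{3-2g}(Q),\qquad g\geq2.
\]
Up to the sign $(-1)^g$ and the constant term, this is the genus $g$ Gromov--Witten potential of the resolved conifold~\cite{FP}.
\end{emp}

\begin{rmk}
The classes $K_{g,n;m}$ are defined for every homogeneous CohFT with unit. Section~\ref{section4} uses semisimplicity only through the vanishing~\eqref{vanish}. We do not know whether~\eqref{vanish} holds for the Gromov--Witten theory of every smooth projective variety, nor whether it holds in the Chow ring.
\end{rmk}

\end{document}
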